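\documentclass{article}

\usepackage[margin=3.2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{tcolorbox}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\obj}{\mathcal{O}}

\title{Strategy-proof Team Formation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study constrained allocation problems in which agents are divided into teams, and each agent cares about the members and the activity of her own team. Examples include the roommates problem, hedonic coalition formation, and school choice with preferences over classmates. Take any constraint that treats agents symmetrically and allows two of them to be together. We show that every individually strategy-proof and Pareto efficient mechanism has a dictator, unless the constraint is a referendum on forming a single team of all agents. The exception is exact. We do not assume group strategy-proofness, nonbossiness or individual rationality. When there is at most one way to be alone, we find all strategy-proof and efficient mechanisms. Captains pick their teams in turn, each captain is named by the reports of agents already assigned, and a vote is held if only two allocations remain. It follows that every group strategy-proof and efficient mechanism for these constraints is a local priority mechanism.
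\end{abstract}

We ask which mechanisms can divide a group into teams efficiently while giving each member a dominant strategy to report her preferences truthfully. A college pairs roommates, a firm staffs projects, a district fills classrooms. In each case an agent cares about who is assigned with her. We show that, apart from one narrow exception, some agent must always be allowed to choose her entire team.

The question comes from the study of constrained allocation by \citet{RA20,RA23}, who aim to describe the incentive compatible and efficient mechanisms for an arbitrary set of feasible allocations. For two agents they give a complete answer. For more agents their characterizations require group strategy-proofness, which is individual strategy-proofness together with the nonbossiness condition of \citet{SS81}. The same requirement underlies the characterizations for house allocation \citep{Papai00,PU17} and multiple assignment \citep{Papai01,Hatfield09}. \citet{RA23} introduce local priority mechanisms and leave two questions about them open. When is such a mechanism individually strategy-proof and efficient? And for which constraints does the class contain every group strategy-proof and efficient mechanism?

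We prove two theorems about individual strategy-proofness, for any number of agents. The first covers every anonymous team constraint under which two agents can be together. It says exactly when strategy-proofness and efficiency force a dictator. There are no restrictions on the sizes of teams, on the supply of rooms or projects, or on which combinations of them are allowed. The theorem of \citet{Gibbard73} and \citet{Satterthwaite75} is the case in which everyone is always on one team. The second theorem finds all strategy-proof and efficient mechanisms when there is at most one way to be alone. This includes the roommates problem of \citet{GS62}, with or without singles, and the hedonic model of \citet{BKS01} and \citet{BJ02}. For these constraints it answers both of the questions above.

The closest earlier results concern roommates. \citet{RA20} show that group strategy-proof and efficient mechanisms are sequential dictatorships when everyone must be paired, and \citet{BR23} prove the corresponding result when agents may stay single. Our results apply to teams of any size and assume only individual strategy-proofness. They also show that the dictator in those papers is not caused by the demand that coalitions be unable to manipulate. Other impossibility results for coalition formation rely on individual rationality \citep{Sonmez99,Papai04,Rodriguez04,Rodriguez09}. That axiom plays no role here, and in many of our examples agents cannot opt out at all.

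Dropping nonbossiness changes both the answer and the argument. New mechanisms appear, because an agent whose team is settled may still influence what happens to others. The usual method of proof is also lost. With nonbossiness one can edit preferences one agent at a time while the allocation stays fixed. Without it, each edit may rearrange all the other teams. We keep track instead of the set of teams available to a single agent, and show that her potential teammates have very limited influence over this set.

Section \ref{sec:prelim} sets up the model and Section \ref{sec:captain} defines captain mechanisms. Section \ref{sec:main} states the two theorems and outlines the argument. Section \ref{sec:house} applies the first to a perturbation of house allocation, and Section \ref{sec:discussion} lists open problems. The proofs of the theorems are in the appendix.

\section{Preliminaries}\label{sec:prelim}

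There is a finite set $N$ of $n\geq 2$ agents and a finite set $\obj$ of objects. A constraint is a nonempty set $C\subset\obj^N$ of feasible allocations. We write $C^i$ and $C^{\{i,j\}}$ for its projections onto one and two agents. For a suballocation $\nu$, the set of feasible allocations extending it is $C(\nu)$.

A \textbf{team} consists of a nonempty set of agents and a label, called its \textbf{activity}. The activity may be a room, a school or a project. In set operations we identify a team with its members. A team is \textbf{solo} if it has one member, a \textbf{pair} if it has two, \textbf{grand} if it has $n$, and \textbf{proper} if it is neither solo nor grand.

\begin{definition}
$C$ is a \textbf{team constraint} if, for all $x\in C$ and $i\in N$, the object $x_i$ is a team containing $i$, and $x_j=x_i$ for every $j\in x_i$. It is \textbf{anonymous} if permuting the agents in a feasible allocation, while leaving activities in place, always gives a feasible allocation.
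\end{definition}

Anonymity is a property of the constraint. We impose no symmetry on mechanisms. We say that $x$ \textbf{forms} the teams $x_i$, and that a team is feasible if some $x\in C$ forms it.

\begin{example}\label{ex:list}
Each of the following is an anonymous team constraint.
\begin{enumerate}
\item Roommates: there is one activity and all teams are pairs, or all teams are pairs or solos.
\item Hedonic coalition formation: there is one activity and every partition of $N$ is feasible. One may add any restriction on the number of teams of each size.
\item Social choice: all teams are grand, and the activities are the alternatives.
\item Rooms or schools with peers: each activity is used by at most one team, whose size must respect that activity's floor and capacity.
\item House allocation: all teams are solo and each activity is used at most once.
\end{enumerate}
\end{example}

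Each agent $i$ may have any strict preference $\succ_i$ over $\obj$, with weak version $\succsim_i$.\footnote{Agents therefore also rank objects they cannot receive. The results apply equally if $i$ ranks only $C^i$, since a mechanism is free to ignore the other objects.} A mechanism $f$ selects an element of $C$ at every profile $\succ$. It is \textbf{strategy-proof} if $f_i(\succ)\succsim_i f_i(\succ_i',\succ_{-i})$ for all $\succ$, $i$ and $\succ_i'$. It is \textbf{group strategy-proof} if no coalition has a misreport that leaves all its members weakly better off and one strictly better off. It is \textbf{efficient} if no feasible allocation ever Pareto dominates its outcome. An agent $d$ is a \textbf{dictator} if she receives her favorite team in $C^d$ at every profile.

We also recall the class introduced by \citet{RA23}. Fix a nonempty set $\alpha(x)$ of compromisers for each infeasible allocation $x$. Start with every agent at her top object. While the current allocation $x$ is infeasible, move each agent in $\alpha(x)$ one place down her ranking. If this always reaches a feasible allocation, the result is a \textbf{local priority mechanism}.

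\section{Captain Mechanisms}\label{sec:captain}

In this section $C$ is an anonymous team constraint with \textbf{at most one way to be alone}, meaning that all feasible solo teams have the same activity. The first three items of Example \ref{ex:list} have this property. So does the fourth if no one can be placed by herself.

A \textbf{state} $(\nu,\succ_D)$ consists of the restriction $\nu$ of a feasible allocation to a union $D$ of its teams, together with reports for the agents in $D$. If $|C(\nu)|=2$, each agent outside $D$ has different teams in the two remaining allocations; we check this in Appendix \ref{app:thm2}. A \textbf{voting rule} takes one ballot from each of these agents and selects one of the two allocations. It must select a unanimous choice, and the winner must keep winning if a ballot is switched in its favor.

\begin{definition}
A \textbf{captain assignment} $\gamma$ names an agent outside $D$ at each state with $|C(\nu)|\geq3$, and a voting rule at each state with $|C(\nu)|=2$. The \textbf{captain mechanism} under $\gamma$ is computed as follows.
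\begin{tcolorbox}
\fbox{Step 0} Let $\nu$ and $D$ be empty.

\vspace{0.2cm}
\fbox{Step $t\geq1$} If $C(\nu)$ has one element, return it. If it has two, each unassigned agent votes for the one she prefers; return the winner under $\gamma(\nu,\succ_D)$. Otherwise the captain $i=\gamma(\nu,\succ_D)$ picks her favorite team in $C(\nu)^i$. Add this team to $\nu$ and its members to $D$.
\end{tcolorbox}
\end{definition}

Up to the final vote, this is a sequential dictatorship whose order may depend on everything reported by agents who have left. Orders of this kind go back to \citet{SS81}.

\begin{proposition}\label{prop:captain}
Every captain mechanism is strategy-proof and efficient.
\end{proposition}

\begin{proof}
An agent's report is not used before the step at which she is assigned. At that step she chooses from a set she cannot influence, or votes under a monotone rule, or has no say. So she cannot gain by misreporting. An allocation that everyone weakly prefers to the outcome must give the first captain the same team, hence the second captain the same team, and so on. If there is a vote, some voter strictly prefers the winner. So the allocation is the outcome itself.
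\end{proof}

\begin{example}\label{ex:bossy}
Six students must be paired. Student $1$ picks a roommate. Of the other four students, the one whom this roommate likes least picks next. Suppose $1$ and $2$ rank each other first, while $3,4,5,6$ have the first choices $4,5,6,3$. Student $2$ is paired with $1$, but the bottom of her ranking can make any of the other four the next captain. Any of them who misses her first choice could therefore collude with $2$, so the mechanism is not group strategy-proof. Nor is it a local priority mechanism. A compromiser at this vector of first choices could never receive her first choice, yet each of the six sometimes does.
\end{example}

\section{Incentives and Efficiency}\label{sec:main}

One kind of team constraint leaves room for voting.

\begin{definition}
A team constraint $C$ is a \textbf{referendum} if it contains an allocation $w$ forming a grand team such that $C_0=C-\{w\}$ is nonempty and $C_0^{\{i,j\}}=C_0^i\times C_0^j$ for all $i\neq j$.
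\end{definition}

In a referendum, the only thing that two agents can disagree about is whether to choose $w$. Social choice between two alternatives is an example. Another is the choice between working all together and working all alone.

\begin{theorem}\label{thm:dictator}
Let $C$ be an anonymous team constraint in which some feasible team has at least two members. Every strategy-proof and efficient mechanism for $C$ has a dictator if and only if $C$ is not a referendum. In particular, there is always a dictator if some proper team is feasible.
\end{theorem}

Once the dictator has picked, the remaining agents again face an anonymous team constraint. Applying the theorem repeatedly gives a complete characterization.

\begin{theorem}\label{thm:captain}
Let $C$ be an anonymous team constraint with at most one way to be alone. A mechanism for $C$ is strategy-proof and efficient if and only if it is a captain mechanism.
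\end{theorem}

With a single activity, the conclusion takes the familiar form from voting theory. For any anonymous family of at least three partitions of $N$, strategy-proofness and efficiency imply dictatorship. This covers the roommates problem whenever there are at least three agents.

Theorem \ref{thm:captain} says in particular that a local priority mechanism for these constraints is strategy-proof and efficient exactly when it is a captain mechanism. The second question of \citet{RA23} has the following answer.

\begin{corollary}\label{cor:lp}
Under the hypotheses of Theorem \ref{thm:captain}, a mechanism is group strategy-proof and efficient if and only if it is the captain mechanism for some $\gamma$ that depends on $\nu$ alone. Every such mechanism is a local priority mechanism.
\end{corollary}

For roommates, the first sentence recovers the results of \citet{RA20} and \citet{BR23}. Example \ref{ex:bossy} shows that the second does not extend to individual strategy-proofness.

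\subsection{Non-Examples}

Neither hypothesis on $C$ in Theorem \ref{thm:dictator} can be dropped. House allocation is an anonymous team constraint with only solo teams. There, top trading cycles \citep{SS74} is strategy-proof and efficient and has no dictator. The problem of pairing $m\geq 2$ men with $m$ women is a team constraint with proper teams, but it is not anonymous. Running top trading cycles among the men, with the women as houses, again avoids a dictator.

\subsection{Outline of the Argument}

An agent's \emph{menu} is the set of teams she can obtain given the reports of the others. Suppose $i$'s menu contains a team $T$ that includes $k$, and $k$ ranks $T$ last. Then $k$ cannot enlarge $i$'s menu by changing her report. If she could make a new team available, she would do so whenever $i$ ranks that team first and $T$ second, in order to escape from $T$. A refinement of this observation shows that $k$ has no influence at all over a menu with at least three teams, two of which include her. So one sufficiently large menu, at one profile, identifies a dictator.

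To find this menu, we start from a profile at which everyone agrees on an allocation and let only the members of a few teams change their reports. For two teams there is a local dictator. A counting argument then shows that local dictators from overlapping groups must somewhere face each other, and therefore coincide. This allows an induction on the number of teams.

These steps suffice when a proper team with three or more members is feasible. Pairs are harder, since two roommates may share only one team. In that case we build the menu by induction on the set of agents who rank the prospective dictator first. Markets with three and with six roommates need separate arguments.

\section{A Shared House Example}\label{sec:house}

Take $n\geq3$ agents and $n$ houses, and let one house $a$ hold up to two people. An agent in $a$ cares whether she shares it, and with whom. A proper team is now feasible, so by Theorem \ref{thm:dictator} every strategy-proof and efficient mechanism has a dictator. If she picks a house other than $a$, the others face a smaller problem of the same kind. Even with two agents left this is not a referendum, as they cannot both live alone in the same house. Agents must therefore choose one at a time until $a$ is taken. Only then does an ordinary house allocation problem remain, and with it any scope for trading.

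\citet{RA23} study a related perturbation in which $a$ holds either one agent or all of them. Their agents care only about the house, and they find mechanisms that resemble top trading cycles. Suppose instead that agents distinguish living alone in $a$ from living there with everyone. This is an anonymous team constraint that is not a referendum, so it too forces a dictator.

\section{Discussion and Further Directions}\label{sec:discussion}

The anonymous team constraints not covered by Theorem \ref{thm:dictator} are those with only solo teams. They include house allocation, for which we do not characterize the strategy-proof and efficient mechanisms. This is also why Theorem \ref{thm:captain} limits the ways to be alone. As Section \ref{sec:house} shows, a house allocation problem can otherwise remain after the captains have picked.

Anonymity is sometimes more than we need. If a feasible allocation has a proper team with at least three members, the proof uses only that all permutations of this one allocation are feasible. It would be useful to have an exact criterion for all team constraints, including those with several types of agents.

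Our proofs use the full domain of strict preferences. This is the standard domain for roommates. For larger teams one may wish to assume additive preferences over teammates, as in \citet{Rodriguez09}, and we do not know whether a dictator is still unavoidable. Random mechanisms are also left open.

\section{Appendix}

Sections \ref{app:prelim}--\ref{app:grand} prove Theorem \ref{thm:dictator}. We use one outside result, the Gibbard--Satterthwaite theorem: on the full domain of strict preferences over three alternatives, every strategy-proof social choice function that is onto has a dictator. Menus are the option sets of \citet{BP90}. Placing an alternative at the extremes of all rankings and locating a pivotal agent follows \citet{Barbera83}, \citet{Reny01} and \citet{Geanakoplos05}.

\subsection{Preliminary Observations}\label{app:prelim}

Fix an anonymous team constraint $C$ and a strategy-proof and efficient mechanism $f$. The \textbf{menu} of $i$ is
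\[
M_i(\succ)=\{f_i(\succ_i',\succ_{-i}) : \ \succ_i'\text{ a strict preference}\}.
\]
It does not depend on her own report, and she receives its best element. We write $M_i$ when the profile is clear. ``Agent $i$ reports $a,b$'' means that she ranks $a$ first and $b$ second, with any repetition ignored. Two teams \textbf{conflict} if no feasible allocation forms both. Distinct teams with a common member conflict. Efficiency is always used in the following form:
\begin{equation}\tag{E}\label{E}
\text{if $y\in C$ and $y_j\succsim_j f_j(\succ)$ for all $j$, then $f(\succ)=y$.}
\end{equation}
A \textbf{consensus} at $x\in C$ is a profile in which each $j$ ranks $x_j$ first. In statements about $M_i$ we require this only of the agents other than $i$. By \eqref{E}, $x_i\in M_i$ at any consensus at $x$.

\begin{lemma}\label{lem:raise}
Let $T\in M_i(\succ)$ contain $k\neq i$. Let $\succ'$ differ from $\succ$ only in $k$'s report, and suppose every object below $T$ in $\succ_k$ is below $T$ in $\succ_k'$. Then $T\in M_i(\succ')\subset M_i(\succ)$. If the same objects are below $T$ in both reports, the two menus are equal.
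\end{lemma}

\begin{proof}
Suppose a report gives $i$ the team $T$ against $\succ_k$. Then $k$ gets $T$. By strategy-proofness she also gets $T$ at $\succ_k'$, and hence so does $i$. A report with $T$ first shows that $T\in M_i(\succ')$. For $a\notin M_i(\succ)$, the report $a,T$ shows that $a\notin M_i(\succ')$. The last claim follows by exchanging the two profiles.
\end{proof}

\begin{lemma}\label{lem:rich}
If $M_i(\succ)$ has at least three elements and two of them contain $k\neq i$, then no change in $k$'s report changes $i$'s menu.
\end{lemma}

\begin{proof}
Call the menu $M$ and the two teams $T\succ_k T'$. Any two rankings with $T$ above $T'$ are connected by swaps of adjacent objects that never exchange $T$ and $T'$. Each such swap preserves the set of objects below at least one of the two teams, so by Lemma \ref{lem:raise} it preserves the menu. We may therefore assume that $T$ and $T'$ are the last two objects in $\succ_k$. Exchange them to obtain $\succ_k'$, with menu $M'$. By the same reasoning, it is enough to show $M'=M$.

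Lemma \ref{lem:raise} gives $T'\in M'\subset M$. Let $i$ rank a third element of $M$ first. Then $k$ avoids her last two objects at $\succ_k$, so she also avoids them at $\succ_k'$. Hence $M'$ contains some $a\notin\{T,T'\}$. Suppose $T\notin M'$ and let $i$ report $T,a$. Then $k$ gets $T$ at $\succ_k$, but avoids both $T$ and $T'$ by reporting $\succ_k'$, a contradiction. So $T\in M'$, and Lemma \ref{lem:raise} applied to $T$ gives $M\subset M'$.
\end{proof}

\begin{lemma}\label{lem:consensus}
Consider a consensus at $x$, a team $T$ containing $i$, and an agent $k\neq i$ whose team $x_k$ meets $T$. Whether $T\in M_i$ does not depend on $k$'s ranking below $x_k$.
\end{lemma}

\begin{proof}
Suppose $T\notin M_i$. Then $T\neq x_i$, so $T$ conflicts with $x_k$. If $i$ reports $T,x_i$, then \eqref{E} gives $x$. When $k$ reorders the objects below $x_k$ she still gets $x_k$, so $i$ still does not get $T$.
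\end{proof}

Given $i$ and $z\in C$, a profile is \textbf{aligned} with $z$ if each $j\neq i$ prefers $z_j$ to every other team in $C^j$ that does not conflict with $z_i$. At such a profile, \eqref{E} implies that the outcome is $z$ whenever $i$ gets $z_i$.

\begin{lemma}\label{lem:switch}
Let $\succ$ be aligned with $z$, and let $k\neq i$ report $T,z_k$, where $T\neq z_k$ contains $i$ and $k$. Obtain $\succ'$ by moving $T$ to the bottom of $k$'s ranking. Let $a\neq T$ be a team that conflicts with $z_k$.
\begin{enumerate}[label=(\roman*)]
\item If $z_i\in M_i(\succ')$ and $a\in M_i(\succ)$, then $z_i\in M_i(\succ)$.
\item If $z_i\in M_i(\succ)$ and $a\in M_i(\succ')$, then $a\in M_i(\succ)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both profiles are aligned with $z$. If (i) fails, let $i$ report $z_i,a$. Against $\succ_k$ she gets $a$, so $k$ gets neither $T$ nor $z_k$. But $k$ could get $z_k$ by reporting $\succ_k'$. If (ii) fails, let $i$ report $a,z_i$. Against $\succ_k$ the outcome is $z$. So $k$ also gets $z_k$ at $\succ_k'$, where it is ranked first. But there $i$ gets $a$, which conflicts with $z_k$.
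\end{proof}

The next lemma reduces general profiles to extreme ones. Fix an agent $i$, a set $K$ of other agents, and the reports of all remaining agents. For each $k\in K$ fix a team $T_k$ containing $i$ and $k$. For $F\subset K$, an \textbf{$F$-profile} is one in which each $k\in F$ ranks $T_k$ first and each $k\in K-F$ ranks $T_k$ last. The set $F$ is \textbf{good} for $i$ if, at some $F$-profile, $M_i$ contains $T_k$ for every $k\in K$.

\begin{lemma}\label{lem:pattern}
Let $F\subset K$.
\begin{enumerate}[label=(\alph*)]
\item If $F$ is good, then $i$ has the same menu $M(F)$ at all $F$-profiles.
\item If $F$ is good and $k\in K-F$, then $T_k\in M_i\subset M(F)$ at every $(F\cup\{k\})$-profile.
\item If $k\in K-F$, the set $F\cup\{k\}$ is good, and $T_k\in M_i$ at some $F$-profile, then $F$ is good.
\item If every set between $F$ and $K$ is good, then $M_i\supset M(K)$ at every profile in which each $k\in F$ ranks $T_k$ first.
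\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a)--(c) follow from Lemma \ref{lem:raise}, changing one report at a time. For (d), use induction on the number of $k\in K$ who rank $T_k$ neither first nor last. If there are none, apply (b) repeatedly. Otherwise take such a $k$. By induction $T_k\in M_i$ when she ranks it last, so by Lemma \ref{lem:raise} this is also true at her actual report. By the same lemma, the actual menu contains the menu obtained when she ranks $T_k$ first. That menu contains $M(K)$ by induction.
\end{proof}

Finally we need a fact about finite sets.

\begin{lemma}\label{lem:count}
Let $|S|=t+q+r$, where $t\geq q\geq r\geq1$ and $t\geq2$. Choose $g(Q)\in S-Q$ for each $q$-element set $Q\subset S$, and $h(R)\in S-R$ for each $r$-element set $R\subset S$. Then there are disjoint $Q$ and $R$ with $g(Q)\notin R$ and $h(R)\notin Q$.
\end{lemma}

\begin{proof}
Draw disjoint $Q$ and $R$ uniformly at random. The events $g(Q)\in R$ and $h(R)\in Q$ have probabilities $r/(t+r)$ and $q/(t+q)$, each at most $1/2$. If the conclusion fails, then $t=q=r$, and exactly one of the two events occurs for every disjoint $Q$ and $R$.

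Fix $R$ and put $V=S-R-\{h(R)\}$, so that $|V|=2t-1>t$. For $u\in R$, let $R_u$ be $R$ with $u$ replaced by $h(R)$. Take any $t$-element set $Q\subset V$. Since $h(R)\notin Q$, we have $g(Q)\in R$. So $g(Q)\notin R_u$ for exactly one $u$, which means that $h(R_u)\in Q$ for exactly one $u$. Thus the integers $|\{u:h(R_u)=v\}|$, for $v\in V$, sum to one over every $t$-element subset of $V$. Comparing subsets that differ in one element shows that these integers are all equal. They must then equal $1/t$, which is impossible.
\end{proof}

\subsection{Submarkets}\label{app:sub}

A \textbf{submarket} consists of an allocation $x\in C$, a union $S$ of its teams, and a report for each $j\notin S$ that ranks $x_j$ first. A profile of the submarket is one that agrees with these reports. Agents in $S$ may report anything. Let $X_S\subset C$ be the set of allocations obtained from $x$ by permuting $S$. When we apply \eqref{E} with $y\in X_S$, the agents outside $S$ satisfy its hypothesis automatically.

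An agent $i\in S$ \textbf{rules} the submarket if her menu is the same at all its profiles. Considering a consensus at each $y\in X_S$ shows that this menu contains $X_S^i$. If $S=N$ it likewise contains $C^i$, so she is a dictator. Call a menu of $i$ \textbf{rich} if it has at least three elements and each $k\in S-\{i\}$ belongs to two of them. By Lemma \ref{lem:rich}, an agent with a rich menu at one profile rules.

\begin{lemma}\label{lem:two}
Let $S$ consist of two teams $P$ and $Q$ with $|P|\geq|Q|\geq2$. If they are pairs with the same activity, some $i\in S$ has $M_i\supset X_S^i$ whenever each other $j\in S$ ranks the three teams in $X_S^j$ above all other objects. In all other cases some agent rules.
\end{lemma}

\begin{proof}
Pick $u_1\in P$ and distinct $u_2,u_3\in Q$. Let $x^1=x$, and obtain $x^2$ and $x^3$ by exchanging $u_1$ with $u_2$ and with $u_3$. Within $S$, any two teams from different ones of these allocations are distinct and have a common member. Let each agent in $S$ rank her three teams at the top, with the other objects below in a fixed order. The outcome contains teams within $S$ from at most one of the three allocations, so by \eqref{E} it equals one of them. This defines a strategy-proof social choice function onto three alternatives. Let $i$ be its dictator. For two pairs with the same activity, $X_S=\{x^1,x^2,x^3\}$ and we are done.

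In general, $x_i^2\in M_i$ at some consensus at $x$. As $x_i^2$ meets both $P$ and $Q$, Lemma \ref{lem:consensus} shows that this holds at every consensus at $x$. Take $y\in X_S$ and let each $j\in S-\{i\}$ report $x_j,y_j$. Then $y_i\in M_i$. Otherwise the report $y_i,x_i^2$ would give $i$ the team $x_i^2$, neither $P$ nor $Q$ would form, and $y$ would Pareto dominate the outcome. By Lemma \ref{lem:consensus}, every team in $X_S^i$ that meets both $P$ and $Q$ is therefore in $M_i$ at every consensus at $x$.

If $|P|\geq3$, then for each $k\in S-\{i\}$ there are $\binom{|S|-2}{|P|-2}\geq3$ teams in $S$ with the size and activity of $P$ that contain $i$ and $k$. At most one of them fails to meet both $P$ and $Q$. Since also $x_i\in M_i$, the menu is rich. If $P$ and $Q$ are pairs with different activities, let $y$ exchange the two activities. At the profile used above for this $y$, the menu contains all six teams in $X_S^i$, and is again rich.
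\end{proof}

\begin{lemma}\label{lem:teamsolo}
If $S$ consists of a team $P$ with $|P|\geq3$ and one solo agent $u$, then some agent rules.
\end{lemma}

\begin{proof}
For $v\in S$, let $x^v\in X_S$ leave $v$ alone, and let $U_v$ be the team of the others. Thus $U_u=P$. For $v\in P$, let $\succ_u^v$ rank $U_v$ first, followed immediately by the other teams $U_{v'}$ with $v'\in P$.

Let $u$ report some $\succ_u^v$. Let the members of a set $F\subset P$ rank $P$ first, and the other members of $P$ rank it last. By strategy-proofness, whether $P$ forms does not depend on the rest of its members' rankings. It does not depend on $v$ either. Indeed, suppose $P$ forms under $\succ_u^v$, and let its members rank their teams in $x^{v'}$ first, setting $P$ aside. Then $U_{v'}\notin M_u$. If $P$ did not form under $\succ_u^{v'}$, then \eqref{E} would give $x^{v'}$, a contradiction. So we may call $F$ winning if $P$ forms. The empty set is not winning, as a consensus at $x^v$ shows.

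Suppose first that $F=P$ is not winning. For $v\in P$, let each $j\in P$ report $P,x_j^v$ and let $u$ report $\succ_u^v$. Then \eqref{E} gives $x^v$. By Lemma \ref{lem:consensus}, $M_u$ contains every $U_v$ with $v\in P$ at any consensus at $x^u$. This menu is rich.

Otherwise there are $F$ and $i\in P-F$ such that $F\cup\{i\}$ is winning and $F$ is not. Let the other members of $P$ place $P$ according to $F$, and let $u$ report $\succ_u^v$. The menu of $i$ contains $P$ and some other object. By Lemma \ref{lem:raise} it depends only on $v$; call it $M^v$. Take $v\in P-\{i\}$, and let the other members rank their teams in $x^v$ first, setting $P$ aside. If $i$ reports $U_v,a$ with $a\in M^v-\{P\}$, then $P$ does not form and \eqref{E} gives $x^v$. So $U_v\in M^v$. Also $U_v\in M^{v'}$ for every $v'\in P$. If not, and $i$ reports $U_v,P$, then $P$ forms at $\succ_u^{v'}$, while $u$ could obtain $U_v$ by reporting $\succ_u^v$. Hence $M^{v'}$ contains $U_v$ for all $v\in S-\{i\}$, and is rich.
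\end{proof}

\paragraph{The splitting step.}
Both inductions below use the following construction. Take a submarket with at least three teams, and designate a largest team $P$, with $|P|\geq2$. Let $Q_0$ and $R_0$ be two smallest teams other than $P$. For each $Q\subset S$ of size $|Q_0|$, choose reports for its members that rank first the team with members $Q$ and the activity of $Q_0$. This defines a submarket on $S-Q$. It has one team fewer, and still has a team with the size and activity of $P$. Define submarkets on $S-R$ from $R_0$ in the same way.

Now select an agent in each of these smaller submarkets. By Lemma \ref{lem:count}, there are disjoint $Q$ and $R$ such that the agent $d$ selected in $S-Q$ and the agent $d'$ selected in $S-R$ both lie in
\[
W=S-Q-R.
\]
Fix the chosen reports of $Q$ and $R$. Whatever the agents in $W$ report, we then have a profile of both smaller submarkets.

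\subsection{Proof of Theorem \ref{thm:dictator}: Teams of Three or More}

Suppose some $x^0\in C$ forms a proper team with at least three members, and let $P$ be its largest team. Consider submarkets that come from permutations of $x^0$ and contain at least two teams, one of which has the size and activity of $P$. We show by induction on the number of teams that each has a ruler. Taking $S=N$ then gives a dictator.

Lemmas \ref{lem:two} and \ref{lem:teamsolo} cover two teams. With more, apply the splitting step, selecting rulers. If $d\neq d'$, then $d$ can demand a team containing $d'$, while $d'$ can demand a team that excludes $d$. This is impossible, so $d=d'$. Her menu contains $X_{S-Q}^d$ and $X_{S-R}^d$. Every other agent of $S$ lies in $S-Q$ or $S-R$, and each of these sets has more than $|P|$ members. So the menu has at least $|P|\geq 3$ elements, and every other agent of $S$ belongs to at least $|P|-1\geq2$ of them. It is rich, so $d$ rules $S$. \qed

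\subsection{Proof of Theorem \ref{thm:dictator}: Pairs}

Now suppose that proper teams are feasible and that all of them are pairs. Then $n\geq3$. Choose $x^0\in C$ with as many pairs as possible, and let $c$ be the activity of one of its pairs. We write $ik$ for the team with activity $c$ and members $i$ and $k$, and call it a \textbf{$c$-pair}. All submarkets in this section come from permutations of $x^0$, and contain a $c$-pair and at least one other team.

For $i\in S$, we use Lemma \ref{lem:pattern} with $K=S-\{i\}$ and $T_k=ik$. Agent $i$ \textbf{leads} if every nonempty $F\subset K$ is good for her. She \textbf{leads strongly} if the empty set is good as well. A \textbf{suitor} of $i$ is an agent $k\in K$ who ranks $ik$ first. By Lemma \ref{lem:pattern}(d), a leader who has a suitor can obtain any of her $c$-pairs in $S$. A strong leader can do so at every profile. A ruler leads strongly.

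\begin{lemma}\label{lem:unique}
If a set $F$ with $|F|\leq1$ is good for $i$, then no other agent leads.
\end{lemma}

\begin{proof}
Suppose $d\neq i$ leads, and take a third agent $l\in S$. If $d\notin F$, consider an $F$-profile for $i$ in which $i$ ranks $id$ first and $d$ ranks $dl$ first. If $F=\{d\}$, consider one in which $i$ ranks $il$ first and $l$ ranks $dl$ first. In each case $d$ has a suitor, so $i$ and $d$ both get their first choices. But these conflict.
\end{proof}

\begin{lemma}\label{lem:triangle}
A submarket consisting of a $c$-pair and a solo team has a strong leader.
\end{lemma}

\begin{proof}
Let $S=\{1,2,3\}$. Let $x^k\in X_S$ leave $k$ alone, in the solo team $s_k$.

\emph{Step 1: if $M_1$ contains $12$ or $13$ at some consensus at $x^1$, then $\emptyset$ is good for $1$.} Say it contains $12$. By Lemma \ref{lem:consensus}, it does so at every consensus at $x^1$. Let $2$ report $23,s_2$, let $3$ report $23,13$, and let $1$ report $13,12$. Then $23$ does not form, so \eqref{E} gives $x^2$. By Lemma \ref{lem:consensus}, $M_1$ contains both pairs at every consensus at $x^1$. One of these is an $\emptyset$-profile. The same statement holds for agents $2$ and $3$.

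\emph{Step 2: $\emptyset$ is good for exactly one agent.} Let the three agents report $(12,13,s_1)$, $(23,12,s_2)$ and $(13,23,s_3)$. One of them gets neither of her pairs. By cyclic symmetry, say it is $3$. Then $23\notin M_3$, so $23$ does not form even if $3$ moves it to the top. By \eqref{E}, agent $1$ then gets $12$ or $13$, and Step 1 applies. Next suppose $\emptyset$ is good for both $1$ and $2$. Let them rank $13$ and $23$ first, respectively, and $12$ last. If $3$ ranks $13$ last she gets $13$, whereas by ranking $23$ last she would get $23$. This violates strategy-proofness. From now on, $\emptyset$ is good for $1$ only.

\emph{Step 3: $\{2,3\}$ is good.} Let $2$ report $12,s_2$ and $3$ report $13,s_3$. If $1$ ranks $12$ first, Steps 1 and 2 give $13\notin M_3$, so \eqref{E} gives $x^3$. Thus $12\in M_1$, and likewise $13\in M_1$.

\emph{Step 4: $\{2\}$ and $\{3\}$ are good.} Let $2$ report $12,23$, and let $3$ rank $23$ first and $13$ last. Lemma \ref{lem:pattern}(b) gives $12\in M_1$. Suppose $13\notin M_1$, and let $1$ report $13,s_1,12$. Either $12$ forms, or $1$ gets $s_1$ and \eqref{E} gives $x^1$. So $M_2$ contains $12$ or $23$. But if $2$ reports $23,12$, then $2$ and $3$ are in consensus at $x^1$. Since $\emptyset$ is good, Lemma \ref{lem:consensus} shows that $1$ gets $13$. Then $2$ gets neither pair, a contradiction. So $\{2\}$ is good, and likewise $\{3\}$.
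\end{proof}

\begin{lemma}\label{lem:four}
A submarket consisting of two pairs has a leader, and a strong leader if their activities differ. Suppose both are $c$-pairs, $S=\{1,2,3,4\}$, and $1$ leads. If $3$ reports $34,13$, while $2$ ranks $12$ last and $4$ ranks $14$ last, then $12\in M_1$.
\end{lemma}

\begin{proof}
If the activities differ, Lemma \ref{lem:two} gives a ruler. Otherwise let $1$ be the agent given by that lemma. Then $\{2,3,4\}$ is good. Also, $M_1$ contains all three of her pairs at some consensus on the teams $12$ and $34$. By Lemma \ref{lem:consensus} it does so at every such consensus, so $\{2\}$ is good. So are $\{3\}$ and $\{4\}$. For $\{2,3\}$, let $2$ report $12,23$, let $3$ report $13,23$, and let $4$ rank $14$ last. Lemma \ref{lem:pattern}(b) gives $12,13\in M_1$. The profile is aligned with the allocation in $X_S$ forming $14$ and $23$. Lemma \ref{lem:switch}(i), with $k=3$, $T=13$ and $a=12$, gives $14\in M_1$. The other two-element sets are symmetric, so $1$ leads.

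For the last claim, first let $2$ and $4$ both rank $24$ first, and let $1$ rank $13$ first. If $2$ instead reported $12,24$, she would be a suitor. Then $13$ would form and, by \eqref{E}, so would $24$. Hence $24\in M_2$, and $24$ forms at the actual reports. So $3$ does not get $34$, and \eqref{E} shows that $13$ forms. Thus $13\in M_1$. Moving $13$ to the top of $3$'s ranking gives a $\{3\}$-profile, so Lemma \ref{lem:raise} gives $M_1\supset M(\{3\})$. In particular $12,14\in M_1$. By Lemma \ref{lem:raise} again, this remains true however $2$ and $4$ order the objects above their last choices.
\end{proof}

\begin{lemma}\label{lem:six}
Let $S$ consist of three $c$-pairs $P,Q,R$ of an allocation $x$. Suppose that a member of $P$ leads $P\cup Q$ for some reports of $R$, and a member of $P$ leads $P\cup R$ for some reports of $Q$. Then at some consensus at $x$, some agent's menu contains all her $c$-pairs in $S$.
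\end{lemma}

\begin{proof}
Here ``reports of $R$'' always rank $R$ first, and similarly for $P$ and $Q$. Call a member of $P$ a double leader if she leads $P\cup Q$ for some reports of $R$ and leads $P\cup R$ for some reports of $Q$. Define this for members of $Q$ and $R$ in the same way. A double leader has the required menu, since at the resulting consensus her partner is a suitor. Suppose there is none.

Say that the reports of a pair \emph{guard} an agent $i$ outside it if one member ranks her $c$-pair with $i$ second and the other ranks hers last. We claim the following, for any arrangement of the three pairs:
\begin{quote}
$(*)$ If $i\in P$ leads $P\cup Q$ for some reports of $R$, then whenever $Q$ guards $i$, every leader of $P\cup R$ belongs to $R$.
\end{quote}
The leader is not $i$, who would be a double leader. Suppose it is her partner $i'$. Fix these reports of $R$ and $Q$. Let $i$ rank $P$ first. Let $i'$ rank a $c$-pair with a member of $R$ first, and $P$ last. Then $i'$ has a suitor and gets her first choice. But $P\in M_i$ by Lemma \ref{lem:four}, so $P$ forms. This contradiction proves $(*)$.

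By the hypothesis and $(*)$, some $r\in R$ leads $P\cup R$ for suitable reports of $Q$, and some $q\in Q$ leads $P\cup Q$ for suitable reports of $R$. The pair $P$ can guard both at once. One member ranks her $c$-pair with $q$ second and her $c$-pair with $r$ last, and the other does the reverse. At these reports $Q\cup R$ has a leader by Lemma \ref{lem:four}. Applying $(*)$ to $q$ places this leader in $R$, while applying it to $r$ places her in $Q$. This is a contradiction.
\end{proof}

Call a submarket \textbf{admissible} if it has exactly two teams, or it has at least two pairs, or $x^0$ has only one pair. The whole market is admissible.

\begin{lemma}\label{lem:spread}
In an admissible submarket with at least three teams, if some one-element set is good for $i$, then $i$ leads.
\end{lemma}

\begin{proof}
\emph{Case 1: the submarket has at least two pairs.} Let $G\subset S-\{i\}$ contain distinct agents $k$ and $k'$, with $G-\{k\}$ good. Suppose that either $G-\{k'\}$ is good or $G=\{k,k'\}$. We show that $G$ and $G-\{k'\}$ are both good. The second alternative then shows that all one-element sets are good, and the first gives all larger sets by induction.

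Choose $j\in S-\{i,k,k'\}$ and $z\in X_S$ that forms $ij$ and pairs $k$ with $k'$. For $l\in S-\{i,k,k'\}$, let $z^l$ be $z$ with $j$ and $l$ exchanged. Thus $z^j=z$, $z_i^l=il$ and $z_k^l=z_k$. Fix a report for each $m\in S-\{i,j\}$ as follows. She ranks $im$ first if $m\in G$ and last otherwise. Setting $im$ aside, she ranks $z_m$ first. If $z$ pairs her with some $l\notin\{k,k'\}$, she ranks $z_m^l$ next. Agent $j$ may make any report that completes a $G$-profile.

At all these profiles $ik\in M_i$, by Lemma \ref{lem:pattern}(b). We also have $ik'\in M_i$. If $G-\{k'\}$ is good, this follows from the same lemma. If $G=\{k,k'\}$, then everyone outside $L=\{i,j,k,k'\}$ ranks her team in $z$ first, so $L$ is a submarket. In it $\{k'\}$ is good for $i$, so she leads $L$ by Lemmas \ref{lem:unique} and \ref{lem:four}. As $k$ is a suitor, $ik'\in M_i$ whatever $j$ and $k'$ report.

Now take $l\in S-\{i,k,k'\}$. If $l\neq j$, let $j$ rank $z_j^l$ first, setting $ij$ aside. If $l=j$, impose nothing further. The profile is aligned with $z^l$, because the only teams that an agent outside $il$ ranks above her team in $z^l$ contain $i$ or $l$. Lemma \ref{lem:switch}(i), with $T=ik$ and $a=ik'$, gives $il\in M_i$. In particular $ij\in M_i$, so by Lemma \ref{lem:raise} the menu is the same for all the permitted reports of $j$. It therefore contains every $il$, and $G$ is good. Finally, if $G=\{k,k'\}$, then $ik'$ stays in the menu when $k'$ moves it to the bottom. So $\{k\}$ is good by Lemma \ref{lem:pattern}(c).

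\emph{Case 2: the submarket has one pair.} By admissibility and the choice of $x^0$, any two distinct pairs conflict. For each $k\in S-\{i\}$, fix a $\{k\}$-profile $\succ^k$ that is a consensus at an allocation in $X_S$ forming $ik$. For $l\in S-\{i,k\}$, holding its reports fixed outside $\{i,k,l\}$ gives a submarket as in Lemma \ref{lem:triangle}.

Take $k$ with $\{k\}$ good. By Lemmas \ref{lem:unique} and \ref{lem:triangle}, $i$ strongly leads $\{i,k,l\}$. So $ik$ stays in her menu when $k$ moves it to the bottom, and $\emptyset$ is good in $S$ by Lemma \ref{lem:pattern}(c). Then $\emptyset$ is good for $i$ in every one of these three-agent submarkets, so she strongly leads them all. Hence each $M_i(\succ^k)$ contains all her $c$-pairs in $S$, and every one-element set is good.

Fix a solo team $s\in X_S^i$. We show by induction on $|G|$ that $G$ is good and $s\in M(G)$. For $G=\emptyset$, use a consensus at an allocation forming $s$. Otherwise take $k\in G$. Take $k'\in G-\{k\}$ if possible, and any $k'\in S-\{i,k\}$ if not. Every $G$-profile has $ik,ik'\in M_i$, by Lemma \ref{lem:pattern}(b) or because $G=\{k\}$ is good. Let $z\in X_S$ form $s$ and $kk'$. Take a $G$-profile in which each $m\in S-\{i\}$ ranks $z_m$ first, setting $im$ aside. Apply Lemma \ref{lem:switch} with $T=ik$. Part (i), with $a=ik'$, gives $s\in M_i$. Part (ii), with $a=il$, then gives $il\in M_i$ for every $l\in S-\{i,k\}$.
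\end{proof}

\begin{lemma}\label{lem:leader}
Every admissible submarket has a leader.
\end{lemma}

\begin{proof}
We use induction on the number of teams. Lemmas \ref{lem:triangle} and \ref{lem:four} cover two teams. With more, apply the splitting step with a $c$-pair as the designated team. The smaller submarkets are admissible. Indeed, a pair is removed only if $S$ has at most one solo team, and if this leaves just one pair then just two teams remain. Select a leader in each smaller submarket, and a strong leader where one exists. We claim that at some consensus at an allocation in $X_S$, some agent $i$ is in a $c$-pair $ik$ and her menu contains all her $c$-pairs in $S$.

If $d=d'$, take $i=d$ and a consensus that keeps the chosen reports of $Q$ and $R$ and puts $i$ in a $c$-pair within $W$. Her partner is a suitor in both smaller submarkets, which proves the claim. So suppose $d\neq d'$.
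\begin{itemize}
\item If $W$ has a third agent $l$, let $l$, $d$ and $d'$ rank $dl$, $dd'$ and $d'l$ first, respectively. Both leaders have suitors and get their first choices. This is impossible.
\item If $|W|=2$ and $R_0$ is not a $c$-pair, then $d$ leads $S-Q$ strongly. Let $d$ rank $dd'$ first, and let $d'$ rank first a $c$-pair with a member of $Q$. Again both get their first choices, which is impossible. The case where $Q_0$ is not a $c$-pair is symmetric.
\item If $|W|=2$ and $Q_0$ and $R_0$ are $c$-pairs, the claim follows from Lemma \ref{lem:six}.
\end{itemize}

Starting from the consensus in the claim, let each $j\in S-\{i,k\}$ in turn move $ij$ to the bottom. By Lemma \ref{lem:consensus}, $ij$ stays in the menu. By Lemma \ref{lem:raise} applied to the reverse change, nothing leaves the menu. So $\{k\}$ is good, and $i$ leads by Lemma \ref{lem:spread}.
\end{proof}

The next lemma completes the proof for pairs.

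\begin{lemma}
An agent $i$ who leads $N$ is a dictator.
\end{lemma}

\begin{proof}
We first show that $\emptyset$ is good. By Lemma \ref{lem:pattern}(c), it suffices to find one $c$-pair in $M_i$ at one $\emptyset$-profile. This is immediate if every feasible team is a $c$-pair. Otherwise there are $y\in C$ and distinct $j,k\neq i$ such that $y_i$ is not a $c$-pair and $y_k$ conflicts with $ij$. To see this, suppose first that some feasible allocation forms both a $c$-pair and another kind of team. Permute it so that $jk$ forms and $i$ is in the other team. If there is no such allocation, take any $y$ with no $c$-pair.

Consider an $\emptyset$-profile that is a consensus at $y$, except that $i$ reports $ij,y_i$. If $k$ instead reported $ik,y_k$, she would be a suitor, so $ij$ would form and she would get neither $ik$ nor $y_k$. Hence $y_k\notin M_k$, and the actual outcome is not $y$. By \eqref{E}, $i$ must get $ij$. So every set is good.

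Next we show that $M(G)=C^i$ for every $G$, by induction on $|G|$. The menu $M(\emptyset)$ contains all her $c$-pairs. It also contains any other $y_i\in C^i$, since some consensus at $y$ is an $\emptyset$-profile. Now let $k\in G$ and suppose $M(G-\{k\})=C^i$. We claim:
\begin{quote}
$(**)$ If $y\in C$ and $y_k$ is not solo, then $y_i\in M(G)$.
\end{quote}
We may assume $y_i\neq ik$. Some $ij$ with $j\neq k$ conflicts with $y_k$. If $y_k$ has a member other than $i$ and $k$, take her as $j$. Otherwise $y_k$ contains $i$, and any $j\notin\{i,k\}$ will do. Take a $G$-profile in which each $m\neq i$ with $y_m\neq im$ ranks $y_m$ first, setting $im$ aside. It is aligned with $y$. Lemma \ref{lem:switch}(i), with $T=ik$ and $a=ij$, proves $(**)$.

Let $z\in C$ pair $k$ with an agent other than $i$. By $(**)$, $z_i\in M(G)$. If some $a\in C^i$ is not in $M(G)$, then by $(**)$ agent $k$ is solo in every feasible allocation forming $a$. So $a$ conflicts with $z_k$. Lemma \ref{lem:switch}(ii), at a $G$-profile built from $z$ in the same way, gives $a\in M(G)$, a contradiction.

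Thus $M(N-\{i\})=C^i$. By Lemma \ref{lem:pattern}(d), $M_i=C^i$ at every profile.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dictator}: Grand Teams and Referenda}\label{app:grand}

We have shown that there is a dictator whenever a proper team is feasible. Suppose now that none is feasible and that $C$ is not a referendum. Some allocation in $C$ forms a grand team. Write $w$ for both the allocation and the team, and let $C_0=C-\{w\}$. If $C_0$ is empty, every agent is a dictator. Otherwise some two agents have conflicting teams in $C_0$. Since $C_0$ is anonymous, for all $i\neq j$ there are conflicting teams $a\in C_0^i$ and $b\in C_0^j$.

Let the agents in $F\subset N$ rank $w$ first and the others rank it last. By strategy-proofness, whether $w$ forms depends only on $F$, and it still forms if $F$ is enlarged. Call $F$ winning if it does. By \eqref{E}, $N$ is winning and $\emptyset$ is not.

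Suppose $F\cup\{i\}$ is winning and $F$ is not. We claim that $M_i=C^i$ whenever the other agents place $w$ according to $F$. The menu contains $w$ and some $e\neq w$, and by Lemma \ref{lem:raise} it is the same at all such profiles. Given $y\in C_0$, let the others rank their teams in $y$ first, setting $w$ aside, and let $i$ report $y_i,e$. Then $w$ does not form and \eqref{E} gives $y$. This proves the claim.

Suppose a minimal winning set $F$ contains two agents $i$ and $j$. Take conflicting $a\in C_0^i$ and $b\in C_0^j$, and $y\in C_0$ with $y_i=a$. Let $i$ rank $a$ first and let $j$ report $b,y_j$, both with $w$ last. Let the others place $w$ according to $F$ and otherwise rank their teams in $y$ first. Then $w$ does not form. If $i$ reported $w,a$, the claim would give $j$ the team $b$, so $a\notin M_i$. Symmetrically, $b\notin M_j$. But then \eqref{E} gives $y$, contradicting $a\notin M_i$.

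So every minimal winning set has one element. There is only one such set, since otherwise two agents could obtain conflicting teams when everyone ranks $w$ last. Call it $\{d\}$. The claim applies to $d$ and every $F\subset N-\{d\}$. Lemma \ref{lem:pattern}(d), with $T_k=w$ for all $k$, shows that $d$ is a dictator.

Conversely, let $C$ be a referendum. Choose $w$ if it gives both agents $1$ and $2$ their favorite feasible team. Otherwise run serial dictatorship on $C_0$ in the order $1,\dots,n$. By the product condition, each $i\in\{1,2\}$ receives the best element of a set she cannot influence. This set is $C_0^i$, together with the grand team of $w$ if that is the other's favorite. The remaining agents cannot affect whether $w$ is chosen, and otherwise face a serial dictatorship. So the mechanism is strategy-proof. When $w$ is chosen, any change hurts agent $1$. When it is not, the outcome is efficient within $C_0$, and agent $1$ or $2$ strictly prefers it to $w$. So the mechanism is efficient. No agent can secure $w$ on her own, so there is no dictator. \qed

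\subsection{Proof of Theorem \ref{thm:captain}}\label{app:thm2}

Consider a state with $D\neq N$. Restricting $C(\nu)$ to $N-D$ gives an anonymous team constraint $C_\nu$ for these agents. At most one of its allocations has only solo teams. If it has a proper team, it has at least three allocations: take two members of the team and one agent outside it, and exchange the outsider with either member. So if $|C_\nu|=2$, one of its allocations forms a grand team. Every unassigned agent then has different teams in the two allocations, as claimed in Section \ref{sec:captain}.

If $|C_\nu|\geq3$, some team feasible in $C_\nu$ has at least two members. Moreover $C_\nu$ is not a referendum. If it were, the corresponding set $C_0$ would have at least two allocations, and so would form a team $T$ containing distinct agents $i$ and $j$. The product condition forces $C_0^j=\{T\}$. By anonymity $T$ contains all the unassigned agents, so $|C_0|=1$, a contradiction.

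Let $f$ be strategy-proof and efficient. Call a state $(\nu,\succ_D)$ \emph{settled} if $f(\succ_D,\succ_{-D})$ extends $\nu$ for every $\succ_{-D}$. The empty state is settled. At a settled state, $f$ induces a strategy-proof and efficient mechanism for $C_\nu$.

If $|C_\nu|\geq3$, Theorem \ref{thm:dictator} gives this mechanism a dictator. Let $\gamma$ name her. Adding her favorite team and its members' reports gives another settled state. If $|C_\nu|=2$, an agent can change the outcome only when both of her teams are in her menu, and then she gets the one she prefers. So the outcome depends only on the ballots and is monotone in them. By efficiency it respects unanimity. Let $\gamma$ name this voting rule.

Define $\gamma$ arbitrarily at all other states. The captain algorithm visits only settled states and returns $f(\succ)$. The converse is Proposition \ref{prop:captain}. \qed

\subsection{Proof of Corollary \ref{cor:lp}}

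A mechanism is nonbossy if a change in one report that leaves the reporter's object unchanged leaves the allocation unchanged. For any constraint, group strategy-proofness is equivalent to strategy-proofness and nonbossiness \citep{Papai00,RA20}.

Let $f$ be group strategy-proof and efficient, and consider a settled state. Let each $j\in D$ in turn switch to a fixed report that ranks $\nu(j)$ first. She keeps her team, so by nonbossiness the allocation does not change. The induced mechanism therefore depends only on $\nu$, and $\gamma$ can be chosen to do so too. Conversely, suppose $\gamma$ depends only on $\nu$. A change of report that preserves the reporter's team preserves every pick and the result of any vote. So the captain mechanism is nonbossy, and hence group strategy-proof.

It remains to show that such a mechanism $f$ is a local priority mechanism. Given an infeasible allocation $x$, start from the empty $\nu$ and proceed as follows.
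\begin{itemize}
\item Suppose $|C(\nu)|\geq3$, with captain $i$. If $x_i\notin C(\nu)^i$, set $\alpha(x)=\{i\}$. Otherwise, if some members $j$ of $x_i$ have $x_j\neq x_i$, let $\alpha(x)$ consist of them. If neither applies, add $x_i$ to $\nu$ and continue.
\item Suppose $|C(\nu)|\leq2$. Let $\alpha(x)$ consist of the unassigned agents $j$ with $x_j\notin C(\nu)^j$, if there are any. If there are none, then $|C(\nu)|=2$ and $x$ can be read as a divided set of ballots. Let $\alpha(x)$ consist of those who vote for the loser.
\end{itemize}
Fix $\succ$, and suppose $x_j\succsim_j f_j(\succ)$ for all $j$, as is true when the local priority algorithm starts. A captain with $x_i\in C(\nu)^i$ must then be holding her actual pick, so the procedure above follows the actual run of the captain algorithm. If it reaches a vote, everyone who prefers the actual winner votes for it in $x$, so the same allocation wins. In every case, $j\in\alpha(x)$ implies $x_j\neq f_j(\succ)$. Hence each compromiser can move down one place, and the inequalities continue to hold. The algorithm therefore reaches a feasible allocation, and by \eqref{E} this allocation is $f(\succ)$. \qed

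\end{document}
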